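\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\os}{\mathsf{o}}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[Entropy and free energy without confinement: a short proof]{Relative entropy and modulated free energy without confinement: a short proof in the original coordinates}
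\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rosenzweig and Serfaty on propagation and generation of chaos for diffusive log/Riesz flows on the whole space. Their self-similar transformation is replaced by the value of the commutator on linear vector fields. The functional inequalities that they take from the literature are proved here: the Jabin--Wang inequality by the chain rule for entropy, and the commutator estimate by one dyadic decomposition that covers every exponent with the sharp error. Two of the three estimates in their theorem are obtained as stated. The remaining one, for Hamiltonian Riesz flows, is false as stated. We give a counterexample and prove the estimate with an extra factor, which is bounded uniformly in time and in the number of particles.
\end{abstract}

\maketitle

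\section{Introduction}

This note concerns first-order systems of $N$ diffusing particles in $\R^d$ with a singular pair interaction,
\begin{equation}\label{eq:SDE}
dx_i=\frac1N\sum_{j\ne i}\M\nabla g(x_i-x_j)\,dt+\sqrt{\frac2\be}\,dB_i,
\qquad
g(x)\coloneqq\begin{cases}-\log|x|,& s=0,\\ \frac1s|x|^{-s},&0<s<d.\end{cases}
\end{equation}
The $B_i$ are independent Brownian motions and $\be\in(0,\infty)$. The constant matrix $\M$ is either antisymmetric (Hamiltonian case) or equal to $-\I$ (gradient case). With $\Hc\coloneqq\frac1{2N}\sum_{i\ne j}g(x_i-x_j)$, the law $f_N^t$ of the particles solves
\begin{equation}\label{eq:FK}
\p_tf_N+\sum_{i=1}^N\dv_{x_i}(f_N\M\nabla_{x_i}\Hc)=\frac1\be\Delta f_N .
\end{equation}
One compares it with $(\mu^t)^{\otimes N}$, where $\mu$ solves the mean-field equation
\begin{equation}\label{eq:MF}
\p_t\mu+\dv(\mu\,\M\nabla g*\mu)=\frac1\be\Delta\mu .
\end{equation}
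\emph{Propagation of chaos} means that the two laws stay close if they start close. \emph{Generation of chaos} means that they become close for large $t$ and $N$ in any case.

For singular $g$, the comparison is made with the relative entropy \cite{JW18}, the modulated energy \cite{Due16,Ser20,NRS22,RS23}, or the modulated free energy \cite{BJW19,BJW23}. Feng and Wang \cite{FW23} carried the entropy method to the whole plane for the viscous vortex model. Rosenzweig and Serfaty \cite{RS24} then treated log/Riesz flows on $\R^d$, conditionally on bounds for $\nabla^{\otimes2}\log\mu^t$. They pass to self-similar coordinates, where a confining potential appears, and close a Gr\"onwall inequality with two results that they quote.

The first is the large deviation inequality of Jabin and Wang \cite{JW18}. Its original proof is combinatorial. There are shorter proofs by martingale moment bounds \cite{LLN20} and by generating functions (due to Guo, Liang and Wang; see \cite{Che26}). The second is the commutator estimate for the modulated energy. For $s\ge d-2$ it is proved with a stress-energy tensor and smeared charges \cite{Ser20,RS26,LR26}, and for $s<d-2$ with Kato--Ponce-type estimates and a renormalization \cite{NRS22,RS23,HRS25}. The recent entropic commutator estimates \cite{DGR26,WZ26b} have smaller errors, but they require $s<d/2$ and their constants depend on $\be$ and $\mu$.

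Our purpose is to prove the theorem of \cite{RS24} directly, without the change of coordinates and without quoting either result. Beyond elementary inequalities, we use only the Gaussian logarithmic Sobolev inequality (LSI) with its standard stability properties, and the textbook Littlewood--Paley inequalities listed in Section~\ref{ssec:FIme}.

\subsection{Modulated energy, entropy, and free energy}

We write $\mu_N\coloneqq\frac1N\sum_i\delta_{x_i}$, $\nu\coloneqq\mu_N-\mu$, and $\langle\psi,\rho\rangle\coloneqq\int\psi\,d\rho$. The symbol $\E$ is the expectation under $f_N$, and $\triangle$ is the diagonal of $(\R^d)^2$. Tensors of derivatives carry the Euclidean norm, and $|\M|$ is the operator norm. Constants $C$ depend only on $d$ and $s$.

The normalized relative entropy and Fisher information are
\[
H_N(f_N|q_N)\coloneqq\frac1N\,\E\log\frac{f_N}{q_N},\qquad
I_N(f_N|q_N)\coloneqq\frac1N\,\E\Big|\nabla\log\frac{f_N}{q_N}\Big|^2 .
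\]
Without arguments, $H_N$ and $I_N$ refer to $q_N=\mu^{\otimes N}$. The modulated energy, free energy, and Gibbs measure are
\[
F_N\coloneqq\frac12\int_{\triangle^c}g(x-y)\,d\nu^{\otimes2},\qquad
E_N\coloneqq\frac1\be H_N+\E F_N,\qquad
\Q_N\propto e^{-\be NF_N}\mu^{\otimes N}.
\]
Given a number $\vep_N>0$, we correct $E_N$ by setting
\begin{equation}\label{eq:oN}
\Ec_N\coloneqq E_N+\os_N,\qquad
\os_N\coloneqq\frac{\log(N\|\mu\|_{L^\infty})}{2dN}\indic_{s=0}+\vep_N\|\mu\|_{L^\infty}^{s/d}.
\end{equation}
For a Lipschitz vector field $v$, put
\[
T_v(x,y)\coloneqq(v(x)-v(y))\cdot\nabla g(x-y),\qquad
\As(v;\rho)\coloneqq\frac12\int_{\triangle^c}T_v\,d\rho^{\otimes2}.
\]
The \emph{commutator} is $A_N[v]\coloneqq\As(v;\nu)$. It will be estimated in terms of
\[
\|v\|_*\coloneqq\|\nabla v\|_{L^\infty}+\indic_{s<d-2}\,\big\|(-\Delta)^{\frac{d-s}4}v\big\|_{L^{\frac{2d}{d-2-s}}}.
\]

\subsection{The heat kernel and linear fields}

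Let $\ell\coloneqq1+t$ and define
\begin{equation}\label{eq:wu}
\gamma^t(x)\coloneqq\Big(\frac{\be}{4\pi\ell}\Big)^{d/2}e^{-\frac{\be|x|^2}{4\ell}},\qquad
w\coloneqq\log\frac{\mu}{\gamma},\qquad
u\coloneqq\frac1\be\nabla w+\nabla g*\mu .
\end{equation}
The field that appears on differentiating $E_N$ is $\nabla V$, where
\begin{equation}\label{eq:V}
V\coloneqq\frac1\be\log\mu+g*\mu,\qquad\nabla V=u-\frac{x}{2\ell}.
\end{equation}
The linear part is not integrable in time, but its commutator can be computed. Since $x\cdot\nabla g(x)=-|x|^{-s}$, $\nabla g(x)$ is parallel to $x$, and $\nu^{\otimes2}(\triangle^c)=-1/N$,
\begin{equation}\label{eq:linear}
A_N[x]=-sF_N+\frac{1}{2N}\indic_{s=0},\qquad A_N[\M x]=0\quad\text{for antisymmetric }\M .
\end{equation}
These identities take the place of the self-similar transformation.

\subsection{Main result}

Solutions of \eqref{eq:FK} and \eqref{eq:MF} are weakly continuous curves of probability densities with bounded second moments. The singular drift is interpreted by symmetrization, as in \eqref{eq:weak} below. Following \cite{JW18,BJW23}, we call $f_N$ an \emph{entropy solution} if
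\begin{align}
\frac d{dt}\E\log f_N&\le-\frac1\be\E|\nabla\log f_N|^2&&(\M\text{ antisymmetric}),\label{eq:ES1}\\
\frac d{dt}\E\Big[\frac1\be\log f_N+\Hc\Big]&\le-\E\Big|\frac1\be\nabla\log f_N+\nabla\Hc\Big|^2&&(\M=-\I).\label{eq:ES2}
\end{align}
All differential inequalities are meant in integrated form, between any two times.\footnote{These conventions are left implicit in \cite{RS24}, where the computations are formal.} Finally, set
\[
\lambda(t)\coloneqq e^{-2\|w^t\|_{L^\infty}},\qquad
m\coloneqq\sup_{t'\le t}\,(1+t')^{d/2}\|\mu^{t'}\|_{L^\infty},\qquad
J\coloneqq\int_1^{1+t}r^{\ka-1-\frac s2}\,dr .
\]

\begin{mthm}\label{thm:main}
There are constants $C_0,C$, depending only on $d,s$, with the following property. Let $\mu>0$ solve \eqref{eq:MF} with $\nabla^{\otimes2}\log\mu\in L^\infty([0,T]\times\R^d)$, let $f_N$ be an entropy solution of \eqref{eq:FK}, and let $\vep_N\ge C_0N^{\frac sd-1}$. Then $\Ec_N\ge0$, and the following hold for $t\in[0,T]$.

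\smallskip
{\rm(i)} Let $\M$ be antisymmetric and $s=0$. With $a(t)\coloneqq|\M|\,\|\nabla^{\otimes2}w^t\|_{L^\infty}$,
\begin{equation}\label{eq:main1}
H_N^t\le e^{\int_0^t(a-\lambda/\ell)}H_N^0+\frac CN\int_0^te^{\int_{t'}^t(a-\lambda/\ell)}a(t')\,dt'.
\end{equation}

{\rm(ii)} Let $\M$ be antisymmetric, $0<s<d-2$, and $0\le\ka\le\inf_{[0,T]}\lambda$. Then
\begin{equation}\label{eq:main2}
\Ec_N^t\le\Lambda\,\frac{e^{C\int_0^t\|\M u\|_*}}{(1+t)^\ka}\Big[\Ec_N^0+\Big(\ka\vep_Nm^{\frac sd}+\frac C\be m^{\frac{s+2}d}N^{\frac{s+2}d-1}\Big)J\Big],
\end{equation}
where $\Lambda\coloneqq\exp\big(C(\ka\be)^{1+\frac s2}[1-(1+t)^{-\frac s2}]\big)$.

\smallskip
{\rm(iii)} Let $\M=-\I$ and $0\le s<d$. Let $\ka\ge0$ be such that $\ka H_N(\cdot|\Q_N)\le\frac\ell\be I_N(\cdot|\Q_N)$ at all times in $[0,T]$; the value $\ka=0$ is always allowed. Then
\begin{equation}\label{eq:main3}
\Ec_N^t\le\frac{e^{C\int_0^t\|u\|_*}}{(1+t)^\ka}\Big[\Ec_N^0+\ka\Big(\vep_Nm^{\frac sd}+\frac{C(1+\be+\log N)}N\indic_{s=0}\Big)J\Big].
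\end{equation}
\end{mthm}

The estimates are uniform in time when $m$ stays bounded and the relevant norm ($a$, $\|\M u\|_*$ or $\|u\|_*$) is integrable on $[0,\infty)$. If also $\inf\lambda>0$ in (i), or $\ka>0$ in (ii) and (iii), they give generation of chaos at a polynomial rate.

\subsection{Comparison with the original statement}\label{ssec:compare}

In \cite[Theorem 1]{RS24} the variables are $\tau=\log\ell$ and $\xi=x/\sqrt\ell$. The density, the Gaussian and the vector field there are given by\footnote{Some formulas for $\bar u$ in \cite{RS24} omit a factor $e^{-s\tau/2}$ or $1/\be$. We use the field that the derivation there produces.}
\[
\bar\mu^\tau(\xi)=\ell^{d/2}\mu^t(x),\qquad \bar\mu_\be^\infty(\xi)=\ell^{d/2}\gamma^t(x),\qquad \bar u^\tau(\xi)=\sqrt\ell\,u^t(x),
\]
with $\M u$ in place of $u$ in the Hamiltonian case \cite[Lemma 3.6]{RS24}. Hence $m=\sup\|\bar\mu^\tau\|_{L^\infty}$ and
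\[
\|\nabla^{\otimes2}\log(\bar\mu^\tau/\bar\mu_\be^\infty)\|_{L^\infty}\,d\tau=\|\nabla^{\otimes2}w^t\|_{L^\infty}\,dt,\qquad\|\bar u^\tau\|_*\,d\tau=\|u^t\|_*\,dt.
\]
The hypothesis there is a bound on $\nabla^{\otimes2}\log(\bar\mu^\tau/\bar\mu_\be^\tau)$, where $\bar\mu_\be^\tau\propto\exp(-\be|\xi|^2/4-\be e^{-s\tau/2}g*\bar\mu_\be^\tau)$. This relation gives $\bar\mu_\be^\tau$ Gaussian decay and, by iterating the smoothing effect of convolution with $g$, bounded derivatives. So $\nabla^{\otimes2}\log\bar\mu_\be^\tau$ is bounded, and the hypothesis is the same as ours. The correction used there is \eqref{eq:oN} with an admissible $\vep_N=O(N^{-\alpha})$.

The three estimates of \cite[Theorem 1]{RS24} now compare with ours as follows.
\begin{itemize}
\item The first is \eqref{eq:main1}, under the normalization $|\M|\le1$ used in its proof. This includes the coefficient $1$ in front of the Hessian in the exponent.
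\item The third follows from \eqref{eq:main3}, because $\ka\ell^{-\ka}J\le1-\ell^{-\ka}$ and $J=(\ell^{\ka-s/2}-1)/(\ka-s/2)$.
\item The second has $\ka=\min(\inf\lambda,s/4)$, for which $J\le\frac4s(1-\ell^{-s/4})$. It would follow from \eqref{eq:main2} if $\Lambda$ were $1$. \emph{Without $\Lambda$, however, it is false}, as Proposition~\ref{prop:counter} shows.
\end{itemize}
The error is in the proof of \cite[Lemma 3.6]{RS24}, where the confining field is found to contribute $\frac s4$ times the modulated energy. By \eqref{eq:linear} it contributes $\frac s2$ times the modulated energy, which cancels the damping used afterwards. We recover the decay from the diffusion instead. The factor $\Lambda$ is bounded uniformly in $t$ and $N$, so the conclusions drawn in \cite{RS24} on propagation and generation of chaos all stand, and the restriction $\ka\le s/4$ is not needed. Remark~\ref{rem:Lambda} gives two situations in which $\Lambda$ can be removed.

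\subsection{Organization of paper}

Section~\ref{sec:FI} proves the functional inequalities, which do not involve the dynamics. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and ends with the counterexample.

\section{Functional inequalities}\label{sec:FI}

\subsection{Relative entropy}

The first lemma is the inequality of Jabin and Wang \cite{JW18} with an explicit leading constant. We prove it without estimating any $N$-particle exponential moment. Conditional laws are combined with Pinsker's inequality in \cite{Lac23,Wan24}, and the splitting of $\mu_N$ into conditional laws and a martingale is used in \cite{WZ26a} for sequentially interacting diffusions.

\begin{lemma}\label{lem:JW}
Let $\phi$ be a symmetric measurable function on $(\R^d)^2$ with $|\phi|\le1$. For all probability densities $\mu$ and $f_N$,
\[
\E\int_{\triangle^c}\phi\,d\nu^{\otimes2}\le\frac52H_N+\frac CN .
\]
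\end{lemma}

\begin{proof}
Write $\phi(\rho,\rho')\coloneqq\iint\phi\,d\rho\,d\rho'$. Up to an error of at most $3/N$, the integral equals
\[
\frac2{N^2}\sum_{i<j}\phi(\delta_{x_i}-\mu,\delta_{x_j}-\mu).
\]
Let $\rho_j$ be the conditional law of $x_j$ given $x_1,\dots,x_{j-1}$, and let $h_j\coloneqq\int\log(\rho_j/\mu)\,d\rho_j$. The chain rule for entropy says that $\sum_j\E h_j=NH_N$. Under the expectation we may replace $\delta_{x_j}$ by $\rho_j$ in the sum above, which then becomes
\[
\frac2{N^2}\sum_{i<j}\phi(\rho_i-\mu,\rho_j-\mu)+\frac2N\sum_j\langle Z_j,\rho_j-\mu\rangle,
\qquad Z_j(y)\coloneqq\frac1N\sum_{i<j}\phi(\delta_{x_i}-\rho_i,\delta_y).
\]
By Pinsker's inequality, the first term is at most $\frac1N\sum_j\|\rho_j-\mu\|_{L^1}^2\le\frac2N\sum_jh_j$.

For fixed $y$, $Z_j(y)$ is a sum of martingale differences. Hence $\E Z_j(y)^2\le1/N$, and also $|Z_j|\le2$. The entropy inequality gives
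\[
4\langle Z_j,\rho_j\rangle\le h_j+\log\langle e^{4Z_j},\mu\rangle\le h_j+4\langle Z_j,\mu\rangle+C\langle Z_j^2,\mu\rangle .
\]
So the second term has expectation at most $\frac12H_N+C/N$.
\end{proof}

\subsection{Modulated energy}\label{ssec:FIme}

In this subsection $\mu$ is a bounded probability density with a finite first moment, the $x_i$ are distinct, and $\sigma\coloneqq(d-s)/2$. As in \cite{FdlL86,HRS25}, we write $g$ as a superposition of positive definite bumps:
\[
g(x)=c_s\int_0^\infty\big(e^{-a|x|^2}-e^{-a}\indic_{s=0}\big)a^{\frac s2-1}\,da,\qquad c_s\coloneqq\frac1{2\Gamma(1+s/2)}.
\]
With $G_a\coloneqq\int_{\triangle^c}e^{-a|x-y|^2}d\nu^{\otimes2}$, it follows that
\begin{equation}\label{eq:FG}
F_N=\frac{c_s}2\int_0^\infty\Big(G_a+\frac{e^{-a}}N\indic_{s=0}\Big)a^{\frac s2-1}\,da .
\end{equation}
Restoring the diagonal, or else discarding the $\mu\otimes\mu$ term, we get
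\begin{align}
G_a&=(4\pi a)^{-d/2}\int e^{-|\xi|^2/4a}|\hat\nu(\xi)|^2\,d\xi-\frac1N,\label{eq:G1}\\
G_a&\ge\frac1{N^2}\sum_{i\ne j}e^{-a|x_i-x_j|^2}-2(\pi/a)^{d/2}\|\mu\|_{L^\infty}.\label{eq:G2}
\end{align}

Fix a radial Schwartz function $\chi$ with $\hat\chi=1$ on $\{|\xi|\le1\}$ and $\hat\chi=0$ on $\{|\xi|\ge2\}$. Let $S_j$ be convolution with $\chi_j\coloneqq2^{jd}\chi(2^j\cdot)$, and let $P_j\coloneqq S_j-S_{j-1}$. We use three classical inequalities \cite{Gra14a,Gra14b}: for $1<p,q<\infty$,
\begin{gather}
\Big\|\Big(\sum_j4^{j\sigma}|P_jv|^2\Big)^{1/2}\Big\|_{L^p}\le C_p\|(-\Delta)^{\sigma/2}v\|_{L^p},\qquad
\Big\|\sup_j|S_jh|\Big\|_{L^q}\le C_q\|h\|_{L^q},\label{eq:LP}\\
\sum_j4^j\int|P_jv|^2|S_{j-1}h|^2\,dx\le C\|\nabla v\|_{L^\infty}^2\|h\|_{L^2}^2.\label{eq:Carl}
\end{gather}
The first two are the square function and maximal inequalities. The last is Carleson's inequality \cite[\S3.3]{Gra14b}, which applies because $2^jP_jv$ is the convolution of $\nabla v$ with a rescaled Schwartz function of mean zero.

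\begin{prop}\label{prop:comm}
If $\vep_N\ge C_0N^{\frac sd-1}$ with $C_0=C_0(d,s)\ge1$ large enough, then for every Lipschitz $v$,
\begin{equation}\label{eq:comm}
F_N+\os_N\ge\tfrac12\vep_N\|\mu\|_{L^\infty}^{s/d},\qquad|A_N[v]|\le C\|v\|_*(F_N+\os_N).
\end{equation}
\end{prop}

For $s\ge d-2$ this is the estimate of \cite{RS26}. For $s<d-2$, the earlier results we know have either a larger error or a stronger norm of $v$, a gap pointed out in \cite[\S1.3]{HRS26}. Step~1 below follows \cite{HRS25}. The other steps are a paraproduct decomposition in the manner of Bony \cite{Bon81}, applied to the measure $\nu$ itself.

\begin{proof}
Under the dilation $x\mapsto\eta x$, $v\mapsto\eta v(\cdot/\eta)$, both $F_N+\os_N$ and $A_N[v]$ are multiplied by $\eta^{-s}$, while $\|v\|_*$ is unchanged. So we may assume $\|\mu\|_{L^\infty}=1/N$, and then $\os_N\ge C_0/N$.

\smallskip
\emph{Step 1: what the energy controls.} Let $K$ run over the cubes of the unit lattice, and set
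\[
\Nc\coloneqq\int_{|\xi|\le16}|\xi|^{-2\sigma}|\hat\nu|^2\,d\xi+\int_{0<|x-y|\le\sqrt d}|x-y|^{-s}\,d|\nu|^{\otimes2}+\sum_K|\nu|(K)^2 .
\]
In \eqref{eq:FG}, use \eqref{eq:G1} for $a<1$ and \eqref{eq:G2} for $a>1$. The error terms integrate to $O(1/N)$. By scaling,
\[
\int_0^1e^{-|\xi|^2/4a}a^{-\sigma-1}da\gtrsim|\xi|^{-2\sigma}\quad(|\xi|\le16),\qquad
\int_1^\infty e^{-a|x|^2}a^{\frac s2-1}da\gtrsim|x|^{-s}\quad(|x|\le\sqrt d).
\]
Thus $F_N+C/N$ controls the first term of $\Nc$ and the particle--particle part of the second. The rest of the second term is $O(\|\mu\|_{L^\infty})=O(1/N)$. The third term is at most $1/N$ plus $C$ times the second. Hence $\Nc\le C(F_N+C/N)$.

This proves the first inequality in \eqref{eq:comm}. For the second, it suffices to show $|A_N[v]|\le C\|v\|_*\Nc$. We note that by Plancherel's theorem and a geometric sum,
\begin{equation}\label{eq:Snu}
\sum_{j\le0}4^{-j\sigma}\|S_{j+3}\nu\|_{L^2}^2\le C\Nc .
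\end{equation}

\smallskip
\emph{Step 2: decomposition.} Since $\hat g$ is a multiple of $|\xi|^{-2\sigma}$ away from the origin, $g_j\coloneqq P_jg$ equals $2^{js}g_0(2^j\cdot)$ with $g_0$ Schwartz. For $x\ne0$ we have $\nabla g(x)=\sum_j\nabla g_j(x)$ and $\sum_j|x||\nabla g_j(x)|\le C|x|^{-s}$. Let $A^j[v]$ be the commutator with $g_j$ in place of $g$. By dominated convergence,
\begin{equation}\label{eq:split}
A_N[v]=\sum_{j\ge1}A^j[v]+\sum_{j\le0}A^j[S_jv]+\sum_{j\le0}\sum_{i>j}A^j[P_iv].
\end{equation}

For the first sum, use $\sum_{j\ge1}|x||\nabla g_j(x)|\le C|x|^{-s}(1+|x|)^{-d-1}$. Pairs at distance at most $\sqrt d$ are controlled by the second term of $\Nc$. The other pairs are controlled by the third term, by Young's inequality on the lattice. So this sum is bounded by $C\|\nabla v\|_{L^\infty}\Nc$.

For the second sum, the kernel $(S_jv(x)-S_jv(y))\cdot\nabla g_j(x-y)$ is bounded, vanishes on $\triangle$, and has frequencies at most $2^{j+2}$ in each variable. We may therefore replace $\nu$ by $S_{j+3}\nu$. Since $\int|x||\nabla g_j|\,dx=C4^{-j\sigma}$, Young's inequality gives
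\[
|A^j[S_jv]|\le C\|\nabla v\|_{L^\infty}4^{-j\sigma}\|S_{j+3}\nu\|_{L^2}^2,
\]
and we sum using \eqref{eq:Snu}.

For the third sum, $A^j[P_iv]=\langle P_iv\cdot\nabla g_j*\nu,\nu\rangle$. We have $\|P_iv\|_{L^\infty}\le C2^{-i}\|\nabla v\|_{L^\infty}$, and $\|\nabla g_j*\nu\|_{L^\infty}=O(4^j)$ as $j\to-\infty$ because $\nu$ has zero mass and a first moment. So the double sum converges absolutely. Summing first over $j$, it equals
\begin{equation}\label{eq:para}
\sum_{i\le0}\langle P_iv\cdot S_{i-1}h,\nu\rangle+\sum_{i\ge1}\langle P_iv\cdot S_0h,\nu\rangle,\qquad h\coloneqq(S_1\nabla g)*\nu .
\end{equation}
The field $h$ has frequencies at most $4$, and $\int|\xi|^{2\sigma-2}|\hat h|^2\,d\xi\le C\Nc$. Let $p=\infty$ if $\sigma\le1$ and $p=d/(\sigma-1)$ if $\sigma>1$, and define $q$ by $\frac1p+\frac1q=\frac12$. Then
\begin{equation}\label{eq:pq}
\|h\|_{L^q}\le C\Nc^{1/2},\qquad2^{id/p}\|P_iv\|_{L^p}\le C2^{-i}\|v\|_* .
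\end{equation}
The first bound is Plancherel's theorem if $\sigma\le1$ and Sobolev's inequality if $\sigma>1$. The second follows from the definition of $\|v\|_*$.

\smallskip
\emph{Step 3: the terms $i\le0$ in \eqref{eq:para}.} Again $\nu$ may be replaced by $S_{i+3}\nu$. By Cauchy--Schwarz and \eqref{eq:Snu}, it suffices to show
\[
\sum_{i\le0}4^{i\sigma}\|P_iv\cdot S_{i-1}h\|_{L^2}^2\le C\|v\|_*^2\,\Nc .
\]
If $\sigma<1$, the left side is at most
\[
C\|\nabla v\|_{L^\infty}^2\sum_i4^{i(\sigma-1)}\|S_{i-1}h\|_{L^2}^2\le C\|\nabla v\|_{L^\infty}^2\int|\xi|^{2\sigma-2}|\hat h|^2\,d\xi .
\]
If $\sigma=1$, apply \eqref{eq:Carl}. If $\sigma>1$, apply H\"older's inequality, \eqref{eq:LP} and \eqref{eq:pq}.

\smallskip
\emph{Step 4: the terms $i\ge1$ in \eqref{eq:para}.} If $\Phi$ has frequencies at most $2^{i+1}$ with $i\ge0$, then
\[
\big\|({\textstyle\sup_K}|\Phi|)_K\big\|_{\ell^p}\le C2^{id/p}\|\Phi\|_{L^p},
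\]
and likewise with $q$. Indeed, for finite $p$ we have $|\Phi|^p=|\chi_{i+2}*\Phi|^p\le C|\chi_{i+2}|*|\Phi|^p$, while $\sum_K\sup_{x\in K}|\chi_{i+2}(x-y)|\le C2^{id}$ for every $y$. H\"older's inequality over the cubes and \eqref{eq:pq} now give
\[
|\langle P_iv\cdot S_0h,\nu\rangle|\le C2^{id/p}\|P_iv\|_{L^p}\|h\|_{L^q}\Big(\sum_K|\nu|(K)^2\Big)^{1/2}\le C2^{-i}\|v\|_*\,\Nc .
\]
Summing over $i\ge1$ completes the proof.
\end{proof}

The next lemma supplies the damping in the Hamiltonian case. It is a version of Nash's inequality \cite{Nas58}, with the entropy in the role of the squared $L^1$ norm.

\begin{lemma}\label{lem:Nash}
Let $0<s<d-2$ and $D_N\coloneqq-\int_{\triangle^c}\Delta g(x-y)\,d\nu^{\otimes2}$. For every $r\ge0$,
\[
r\,\E F_N\le\E D_N+Cr^{1+\frac s2}\Big(H_N+\frac1N\Big)+C\|\mu\|_{L^\infty}^{\frac{s+2}d}N^{\frac{s+2}d-1}.
\]
\end{lemma}

\begin{proof}
Since $-\Delta g=(d-s-2)|x|^{-s-2}$, the Gaussian representation gives
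\[
D_N-rF_N=2(d-s-2)c_s\int_0^\infty(a-a_0)\,G_a\,a^{\frac s2-1}\,da,\qquad a_0\coloneqq\frac r{4(d-s-2)}.
\]
For $a<a_0$, use $\E G_a\le C(H_N+1/N)$, which is Lemma~\ref{lem:JW}. For $a>a_0$, use $G_a\ge-C\min(N^{-1},a^{-d/2}\|\mu\|_{L^\infty})$, which follows from \eqref{eq:G1} and \eqref{eq:G2}. Integrating in $a$ gives the two error terms.
\end{proof}

\section{Main proof}\label{sec:main}

We may assume that the right side of the estimate under consideration is finite. The dissipation inequalities below go back to \cite{JW18,RS23,BJW19}; we include their proofs.

First we check regularity. Let $L>0$ bound $|\nabla^{\otimes2}\log\mu|$. Integrating the inequality $\mu(x+y)\ge\mu(x)e^{y\cdot\nabla\log\mu(x)-L|y|^2/2}$ over $y$ gives
\[
\mu\,e^{|\nabla\log\mu|^2/2L}\le(L/2\pi)^{d/2}.
\]
So $\mu$, $\nabla\mu$ and $\nabla^{\otimes2}\mu$ are bounded, and hence so are $\nabla g*\mu$, $\nabla^{\otimes2}g*\mu$ and $\p_t\mu$. By the moment bound, $\mu^t$ is bounded below at some point of a fixed ball, so $\nabla\log\mu$ grows at most linearly.

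Thus $\psi=\log\mu$ and $\psi=g*\mu$ have bounded Hessians, and $\psi,\p_t\psi$ grow at most quadratically. After mollification and truncation, they are admissible in the weak form of \eqref{eq:FK},
\begin{equation}\label{eq:weak}
\frac d{dt}\E\langle\psi,\mu_N\rangle=\E\Big[\Big\langle\p_t\psi+\frac1\be\Delta\psi,\mu_N\Big\rangle+\As(\M^{T}\nabla\psi;\mu_N)\Big].
\end{equation}
We will recognize the commutator through the expansion
\begin{equation}\label{eq:expand}
A_N[v]=\As(v;\mu_N)-\langle T_v\mu,\mu_N\rangle+\As(v;\mu),
\end{equation}
in which
\[
T_v\mu\coloneqq\int T_v(\cdot,y)\,d\mu(y)=v\cdot\nabla g*\mu-g*\dv(\mu v),\qquad\As(v;\mu)=\langle v\cdot\nabla g*\mu,\mu\rangle .
\]

\subsection{Relative entropy}

\begin{lemma}\label{lem:dH}
If $\M$ is antisymmetric, and $s=0$ or $s<d-2$, then
\begin{equation}\label{eq:dH}
\frac d{dt}H_N\le-\frac\lambda\ell H_N+\E A_N[\M\nabla w].
\end{equation}
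\end{lemma}

\begin{proof}
Let $v=\M\nabla\log\mu$. Then $\dv(\mu v)=0$, so $\As(v;\mu)=0$, and \eqref{eq:MF} reads
\[
\p_t\log\mu=\frac1\be\big(\Delta\log\mu+|\nabla\log\mu|^2\big)+T_v\mu .
\]
Since $H_N=\frac1N\E\log f_N-\E\langle\log\mu,\mu_N\rangle$, we obtain from \eqref{eq:ES1}, \eqref{eq:weak} and \eqref{eq:expand} that
\[
\frac d{dt}H_N\le-\frac1\be\E\Big[\frac1N|\nabla\log f_N|^2+\big\langle2\Delta\log\mu+|\nabla\log\mu|^2,\mu_N\big\rangle\Big]+\E A_N[v].
\]
After an integration by parts, the first term on the right is $-\frac1\be I_N$. By \eqref{eq:linear}, $A_N[v]=A_N[\M\nabla w]$.

We finish as in \cite{GLM21}. The Gaussian $\gamma^t$ satisfies the LSI with constant $\ell/\be$. Multiplying a measure by $e^{w}$ multiplies its LSI constant by at most $e^{2\|w\|_{L^\infty}}$, and tensorization preserves the constant \cite[Chapter 5]{BGL14}. Hence $\frac1\be I_N\ge\frac\lambda\ell H_N$.
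\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
With $z=x-y$,
\[
T_{\M\nabla w}(x,y)=\int_0^1\nabla^{\otimes2}w(y+\theta z):\frac{z\otimes\M z}{|z|^2}\,d\theta .
\]
Because $z\perp\M z$, the symmetric part of $z\otimes\M z$ has norm $|z||\M z|/\sqrt2$. So $|T_{\M\nabla w}|\le a/\sqrt2$. Since $\frac12\cdot\frac1{\sqrt2}\cdot\frac52<1$, Lemma~\ref{lem:JW} gives $\E A_N[\M\nabla w]\le a(H_N+C/N)$. Insert this in \eqref{eq:dH} and integrate.
\end{proof}

\subsection{Modulated free energy}

\begin{lemma}\label{lem:dE}
If $\M$ is antisymmetric and $0<s<d-2$, then
\begin{equation}\label{eq:dE1}
\frac d{dt}E_N\le-\frac\lambda{\be\ell}H_N-\frac1\be\E D_N+\E A_N[\M u].
\end{equation}
If $\M=-\I$ and $0\le s<d$, then
\begin{equation}\label{eq:dE2}
\frac d{dt}E_N\le-\frac1{\be^2}I_N(f_N|\Q_N)-\E A_N[\nabla V].
\end{equation}
\end{lemma}

\begin{proof}
In both cases we use $F_N=\frac1N\Hc-\langle g*\mu,\mu_N\rangle+\frac12\langle g*\mu,\mu\rangle$.

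Let $\M$ be antisymmetric. Test \eqref{eq:FK} with $\int_0^{\Hc}\theta(r/R)\,dr$, where $\theta$ is smooth, nonincreasing, equal to $1$ near $0$, and vanishes on $[1,\infty)$. This test function is smooth with bounded derivatives, and its gradient is orthogonal to the drift. Since $\theta'\le0$ and $\Delta\Hc\le0$, monotone convergence as $R\to\infty$ gives $\frac d{dt}\E\Hc\le\frac1\be\E\Delta\Hc$.

Next let $v=\M\nabla g*\mu$. Then $v\cdot\nabla g*\mu=0$, so $\As(v;\mu)=0$ and
\[
\p_t(g*\mu)=\frac1\be\Delta g*\mu+T_v\mu,\qquad\frac d{dt}\,\frac12\langle g*\mu,\mu\rangle=\frac1\be\langle\Delta g*\mu,\mu\rangle .
\]
By \eqref{eq:weak} and \eqref{eq:expand}, $\frac d{dt}\E F_N\le-\frac1\be\E D_N+\E A_N[v]$. Adding $\frac1\be$ times \eqref{eq:dH} gives \eqref{eq:dE1}.

Now let $\M=-\I$ and $v=\nabla V$. Then $\p_t\mu=\dv(\mu v)$, whence
\[
\p_tV=\frac1\be\Delta V+|v|^2-T_v\mu,\qquad\frac d{dt}\,\frac12\langle g*\mu,\mu\rangle=-\As(v;\mu).
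\]
Put $W\coloneqq\frac1\be\nabla\log f_N+\nabla\Hc$ and $U\coloneqq(v(x_1),\dots,v(x_N))$. Since
\[
E_N=\frac1N\E\Big[\frac1\be\log f_N+\Hc\Big]-\E\langle V,\mu_N\rangle+\frac12\langle g*\mu,\mu\rangle,
\]
we obtain from \eqref{eq:ES2}, \eqref{eq:weak} and \eqref{eq:expand} that
\[
\frac d{dt}E_N\le-\frac1N\E\big[|W|^2+|U|^2\big]+2\,\E\Big[\As(v;\mu_N)-\frac1\be\langle\Delta V,\mu_N\rangle\Big]-\E A_N[v].
\]
The middle term equals $\frac2N\E[W\cdot U]$, by integration by parts. To justify this, cut off where $|x_i-x_j|<\delta$ and at infinity. As $v$ is Lipschitz, the derivative of the cutoff along $U$ stays bounded and tends to $0$ almost everywhere. Finally, $\Q_N\propto\exp(-\be\Hc+\be\sum_iV(x_i))$, so $W-U=\frac1\be\nabla\log(f_N/\Q_N)$. This proves \eqref{eq:dE2}.
\end{proof}

Both remaining parts of the theorem end with the same form of Gr\"onwall's lemma. If $\alpha(t)\ge0$ and $R\ge0$ is a constant, then
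\begin{equation}\label{eq:gron}
y'\le\Big(\alpha-\frac\ka\ell\Big)y+R\,\ell^{-1-\frac s2}\quad\Longrightarrow\quad y(t)\le\frac{e^{\int_0^t\alpha}}{(1+t)^\ka}\big[y(0)+RJ\big].
\end{equation}
The inequality $\Ec_N\ge\frac1\be H_N\ge0$ follows from \eqref{eq:comm}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The drift in \eqref{eq:MF} is divergence free, so $\|\mu\|_{L^\infty}$ and $\os_N$ are nonincreasing. Apply Lemma~\ref{lem:Nash} with $r=\ka\be/\ell$. Since $\mu\ge\ka^{1/2}\gamma$ and $\ka\le1$, we have $r^{d/2}\le C\|\mu\|_{L^\infty}$, so the term $r^{1+s/2}/N$ is absorbed by the last term of that lemma. Together with \eqref{eq:dE1} and \eqref{eq:comm}, this gives
\begin{equation}\label{eq:ham}
\frac d{dt}\Ec_N\le\Big(C\|\M u\|_*-\frac\ka\ell\Big)\Ec_N+\Big(Cr^{1+\frac s2}-\frac{\lambda-\ka}\ell\Big)\frac{H_N}\be+\frac\ka\ell\os_N+\frac C\be\|\mu\|_{L^\infty}^{\frac{s+2}d}N^{\frac{s+2}d-1}.
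\end{equation}
The second term is at most $Cr^{1+s/2}\Ec_N$, and $\|\mu\|_{L^\infty}\le m\ell^{-d/2}$. Now \eqref{eq:gron} yields \eqref{eq:main2}, with $\Lambda=\exp(C\int_0^tr^{1+s/2})$.
\end{proof}

\begin{remark}\label{rem:Lambda}
If $\ka+C(\ka\be)^{1+s/2}\le\inf\lambda$, the second term in \eqref{eq:ham} is nonpositive and $\Lambda$ may be replaced by $1$. The same is true for every $\ka$ if $\|\M u\|_*$ is replaced by $\|\M u\|_*+\|\nabla^{\otimes2}g*\mu\|_{L^\infty}$, because $\mu\ge\ka^{1/2}\gamma$ implies $r^{1+s/2}\le C|\Delta g*\mu(0)|$. We do not know whether it is enough to replace $\|\M u\|_*$ by $\|u\|_*$.
\end{remark}

In part (iii), the logarithmic case needs one more estimate, because $g$ is not bounded below. Its only purpose is to keep the moments of $\mu$ out of the error term.

\begin{lemma}\label{lem:log}
Let $s=0$, and let $\ka$ be as in Theorem~\ref{thm:main}(iii). At each time, either $\ka\le6\ell\|\nabla u\|_{L^\infty}$ or
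\begin{equation}\label{eq:spread}
\frac1d\log\|\mu\|_{L^\infty}+\iint\log|x-y|\,d\mu^{\otimes2}\le C(1+\be).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\ka>6\ell\|\nabla u\|_{L^\infty}$. Let $Y\coloneqq\sum_ix_i\cdot e_1$ and $Z\coloneqq-\be\sum_i\p_1V(x_i)$. The Poincar\'e inequality implied by the LSI gives $\operatorname{Var}_{\Q_N}Y\le2N\ell/(\ka\be)$. Since $\Hc$ is constant in the direction $(e_1,\dots,e_1)$, integration by parts in that direction gives
\[
\E_{\Q_N}Z=0,\qquad\E_{\Q_N}[YZ]=N,\qquad\E_{\Q_N}Z^2\le\be N\Big(\frac1{2\ell}+\|\nabla u\|_{L^\infty}\Big).
\]
By Cauchy--Schwarz, $\ka\le1+2\ell\|\nabla u\|_{L^\infty}$. Hence $\ell\|\nabla u\|_{L^\infty}<\frac14$, and by \eqref{eq:V},
\[
\frac1{4\ell}\I\le-\nabla^{\otimes2}V\le\frac3{4\ell}\I .
\]

The definition of $V$ gives $\langle\nabla V,\mu\rangle=0$ and $\langle x\cdot\nabla V,\mu\rangle=-\frac d\be-\frac12$. Therefore
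\[
\frac1{4\ell}\iint|x-y|^2d\mu^{\otimes2}\le-\iint(x-y)\cdot(\nabla V(x)-\nabla V(y))\,d\mu^{\otimes2}=1+\frac{2d}\be .
\]
By Jensen's inequality, the second term in \eqref{eq:spread} is at most $\log\eta+C(1+\be)$, where $\eta\coloneqq\sqrt{\ell/\be}$.

Next compare $\log\mu=\be V-\be g*\mu$ at a point with its average over the ball of radius $\eta$ around that point. The value of $\be V$ exceeds its average by at most $\frac38$. The average of $g*\mu$ exceeds its value by at most $C$, because $g(z+y)-g(z)\le\log(1+\eta/|z+y|)$ for $|y|\le\eta$. By Jensen's inequality, the average of $\log\mu$ is at most $C-d\log\eta$. So the first term in \eqref{eq:spread} is at most $-\log\eta+C(1+\be)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By \eqref{eq:V} and \eqref{eq:linear},
\[
-A_N[\nabla V]=-A_N[u]-\frac s{2\ell}F_N+\frac{\indic_{s=0}}{4N\ell}.
\]
Since $\p_t\mu=\dv(\mu\nabla V)$, the derivative of $\log\mu$ along the flow of $-\nabla V$ is $\dv u-\frac d{2\ell}$. So $\frac d{dt}\log\|\mu\|_{L^\infty}\le C\|\nabla u\|_{L^\infty}-\frac d{2\ell}$. By \eqref{eq:oN} and the first inequality in \eqref{eq:comm}, it follows that
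\[
\frac d{dt}\os_N\le C\|\nabla u\|_{L^\infty}\Ec_N-\frac s{2\ell}\os_N-\frac{\indic_{s=0}}{4N\ell}.
\]
Add this to \eqref{eq:dE2}. The terms with $\indic_{s=0}$ cancel, and $-\frac s{2\ell}(F_N+\os_N)\le0$. Estimating $A_N[u]$ by \eqref{eq:comm}, we are left with
\begin{equation}\label{eq:grad}
\frac d{dt}\Ec_N\le C\|u\|_*\Ec_N-\frac1{\be^2}I_N(f_N|\Q_N).
\end{equation}

We now use the LSI as in \cite{RS25}. As a function of $f_N$, $\Ec_N$ differs from $\frac1\be H_N(f_N|\Q_N)$ by a constant. That constant is at most the value of $\Ec_N$ at $f_N=\mu^{\otimes N}$ (this is Jensen's bound for the partition function, as in \cite{DGR26}). Hence
\[
-\frac1{\be^2}I_N(f_N|\Q_N)\le-\frac\ka\ell\Ec_N+\frac\ka\ell\Big(\os_N-\frac1{2N}\langle g*\mu,\mu\rangle\Big).
\]
If $s>0$, the last bracket is at most $\os_N\le\vep_Nm^{s/d}\ell^{-s/2}$. If $s=0$ and \eqref{eq:spread} holds, it is at most $\vep_N+C(1+\be+\log N)/N$. At the remaining times, Lemma~\ref{lem:log} gives $\frac\ka\ell\Ec_N\le6\|u\|_*\Ec_N$, and we simply discard the Fisher information in \eqref{eq:grad}. In every case,
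\[
\frac d{dt}\Ec_N\le\Big(C\|u\|_*-\frac\ka\ell\Big)\Ec_N+\ka\Big(\vep_Nm^{\frac sd}+\frac{C(1+\be+\log N)}N\indic_{s=0}\Big)\ell^{-1-\frac s2}.
\]
Now \eqref{eq:gron} yields \eqref{eq:main3}, and the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\subsection{Necessity of the extra factor}

The constants in \cite[Theorem 1]{RS24} do not depend on $\be$ or $\M$ in the exponent, so we may test its second estimate with $\M=0$ and $\mu=\gamma$. Then $\ka=\min(1,s/4)$, the vector field vanishes, and the estimate implies \eqref{eq:false} below with $\Lambda_0=1$.

\begin{prop}\label{prop:counter}
Let $0<s<d-2$, $\M=0$, $\mu=\gamma$, $\ka>0$, and $\vep_N\to0$. There is no constant $\Lambda_0$ such that
\begin{equation}\label{eq:false}
\lim_{N\to\infty}\Ec_N^t\le\Lambda_0(1+t)^{-\ka}\lim_{N\to\infty}\Ec_N^0
\end{equation}
holds for all $\be,t>0$ and all solutions of \eqref{eq:FK} of product form.
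\end{prop}

\begin{proof}
Write $\|\psi\|_g^2\coloneqq\frac12\langle g*\psi,\psi\rangle$, and let $\gamma_1$ be the kernel $\gamma$ for $\be=1$. Take $\psi\in C_c^\infty$ of mean zero and $\delta>0$ so small that $\rho^t\coloneqq\gamma_1^t+\delta e^{t\Delta}\psi$ is positive. Then $f_N^t=[\be^{d/2}\rho^t(\sqrt\be\,\cdot)]^{\otimes N}$ is an entropy solution, and
\[
\lim_{N\to\infty}\Ec_N^t=\frac1\be\int\rho^t\log\frac{\rho^t}{\gamma_1^t}+\be^{s/2}\delta^2\|e^{t\Delta}\psi\|_g^2 .
\]
Divide \eqref{eq:false} by $\be^{s/2}\delta^2$ and let $\be\to\infty$. This gives $\|e^{t\Delta}\psi\|_g^2\le\Lambda_0(1+t)^{-\ka}\|\psi\|_g^2$ for every such $\psi$. Replacing $\psi$ by $\psi(\cdot/R)$ and letting $R\to\infty$, we get $1\le\Lambda_0(1+t)^{-\ka}$. This fails for large $t$, and for every $t>0$ if $\Lambda_0=1$.
\end{proof}

\end{document}
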